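\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\begin{center}
{\Large\bf A least squares proof of Moshchevitin's theorem\\[2mm]
related to the Littlewood conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip+0.8cm

\begin{small}
\centerline{\bf Abstract.}
Let $\alpha$ be badly approximable and let $\beta$ minimize
$\sum_{q\ge 1}\|qx-\frac12\|^2/(q^3\|q\alpha\|)$. By comparing the values of this sum at three points we show that
$$
\liminf_{q\to\infty}\,(q\log^2 q)\,\|q\alpha\|\,\|q\beta\|>0 .
$$
This proves a theorem of Moshchevitin without any inductive construction.
\end{small}

\vskip+1.0cm

{\bf 1.} Write $\|t\|$ for the distance from $t$ to $\mathbb{Z}$, and $\log$ for the logarithm to base $2$. Littlewood's conjecture predicts that $\liminf_{q\to\infty} q\,\|q\alpha\|\,\|q\beta\|=0$ for all real $\alpha,\beta$. By a theorem of Gallagher \cite{G}, almost every pair satisfies this even with an extra factor $\log^2 q$. Moshchevitin \cite{M} proved that some pairs do not, and in his proof $\alpha$ may be any badly approximable number. That is, $\alpha$ need only satisfy
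\begin{equation}\label{bad}
q\,\|q\alpha\|\ge\delta\qquad (q=1,2,3,\dots)
\end{equation}
with some $\delta>0$; an example is $\alpha=\sqrt2$, $\delta=1/4$. We give a short proof of his theorem in the following form.

\medskip
{\bf Theorem 1.} {\it Let $\alpha$ satisfy (\ref{bad}). Then the function
$$
F(x)=\sum_{q=1}^{\infty}\frac{\|qx-\frac12\|^2}{q^3\,\|q\alpha\|}
$$
attains its minimum on $\mathbb{R}$, and every point $\beta$ where it does so satisfies
\begin{equation}\label{main}
\liminf_{q\to\infty}\,(q\log^2 q)\,\|q\alpha\|\,\|q\beta\|\ge\frac{\delta}{200}>0 .
\end{equation}}

The proof in \cite{M}, like that of Bugeaud and Moshchevitin \cite{BM}, follows the method of Peres and Schlag \cite{PS}. It starts from a bound for a sum of reciprocals. It then covers the forbidden values of $\beta$ by dyadic intervals, estimates their measure relative to the set surviving from an earlier stage, and runs an induction over the stages. Rosenfeld and Shen \cite{RS} simplified the method for lacunary sequences by means of a game on dyadic intervals. Badziahin \cite{B} improved the factor $\log^2q$ to $\log q\,\log\log q$, and Fregoli and Kleinbock \cite{FK} gave another proof of this. Both use much longer Cantor set constructions, and we do not recover their stronger bound.

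We keep only the classical bound for the sum of reciprocals (Lemma 1). All the other steps are replaced by one inequality for quadratic polynomials (Lemma 2). The device of minimizing a weighted sum of squared distances to half-integers is not new. Alon, Buci\'c and Davies \cite[Section 4.2]{ABD} use it to keep finitely many linear forms away from the integers, and it is akin to Bang's extremal argument for the plank problem \cite{Ba}. Our contribution is to apply it to an infinite series, weighted so that a single minimum point serves all denominators at once.

Theorem 1 is proved in Sections 2--4. Section 5, which is not needed for it, obtains the Hausdorff dimension result of \cite{BM} from the same inequality.

\bigskip
{\bf 2.} We begin with the sum
$$
\sigma(Q)=\sum_{q=1}^{Q}\frac{1}{q\,\|q\alpha\|}.
$$
The following estimate is standard (cf.\ \cite[p.~124]{KN}).

\medskip
{\bf Lemma 1.} {\it If (\ref{bad}) holds, then $\sigma(Q)\le 2\delta^{-1}(\log Q+2)^2$ for all integers $Q\ge1$.}

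\medskip
Proof. Fix $k\ge1$ and consider the points $q\alpha$ with $2^{k-1}\le q<2^k$, reduced modulo $1$ to $(-\frac12,\frac12)$. By (\ref{bad}) they are at distance at least $\delta2^{-k}$ from each other and from $0$. So the $j$-th of them on either side of $0$ has $\|q\alpha\|\ge j\delta2^{-k}$, and hence $q\|q\alpha\|\ge j\delta/2$. These $q$ therefore contribute at most
$$
2\sum_{j=1}^{2^{k-1}}\frac{2}{j\delta}\le\frac{4k}{\delta}.
$$
Summing over $1\le k\le\log Q+1$ gives the lemma. \hfill$\square$

\bigskip
{\bf 3.} We now find $\beta$. Put $w_q=1/(q^3\|q\alpha\|)$. From $\|q\alpha\|\le\frac12$ and (\ref{bad}) we have
\begin{equation}\label{w}
2q^{-3}\le w_q\le\delta^{-1}q^{-2}.
\end{equation}
So the series $F(x)=\sum_q w_q\|qx-\frac12\|^2$ converges uniformly. Its sum is continuous and has period $1$, and therefore attains its minimum.

The graph of the $n$-th term consists of parabolic arcs which meet in peaks at the fractions with denominator $n$. The next lemma, proved in Section 4, shows that these peaks keep a minimum point at a distance.

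\medskip
{\bf Lemma 2.} {\it For all real $x$, all $h>0$ and all integers $1\le n\le Q$,
$$
\frac{F(x+h)+F(x-h)}{2}-F(x)\ \le\ h^2\sigma(Q)+\frac{1}{4\delta Q}-w_n\bigl(nh-\|nx\|\bigr).
$$}

To deduce Theorem 1, let $x=\beta$ be a point where $F$ is least, so that the left side is nonnegative. Given $n\ge1$, take $Q=n^5$ and $h=nw_n/(2\sigma(Q))$. We get
$$
w_n\|n\beta\|\ge\frac{n^2w_n^2}{4\sigma(n^5)}-\frac{1}{4\delta n^5}.
$$
Divide by $n^2w_n^2$, which is at least $4n^{-4}$ by (\ref{w}), and apply Lemma 1:
$$
n\,\|n\alpha\|\,\|n\beta\|\ \ge\ \frac{1}{4\sigma(n^5)}-\frac{1}{16\delta n}
\ \ge\ \frac{\delta}{8(5\log n+2)^2}-\frac{1}{16\delta n}.
$$
Multiplying by $\log^2n$ and letting $n\to\infty$ gives (\ref{main}). \hfill$\square$

\bigskip
{\bf 4.} It remains to prove Lemma 2. Put
$$
g(t)=\|t-\tfrac12\|^2=\min_{m\in\mathbb{Z}+\frac12}(t-m)^2,
\qquad
D(t,s)=\frac{g(t+s)+g(t-s)}{2}-g(t).
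$$
We claim that for all real $t$ and $s$
$$
{\rm (a)}\ \ D(t,s)\le\tfrac14,\qquad
{\rm (b)}\ \ D(t,s)\le s^2,\qquad
{\rm (c)}\ \ D(t,s)\le s^2-s+\|t\|.
$$
Bound (a) holds because $0\le g\le\frac14$. Since $D$ is even and $1$-periodic in $t$, we may assume that $0\le t\le\frac12$. Then $t=\|t\|$ and $g(t)=(t-\frac12)^2$. The inequalities $g(t\pm s)\le(t\pm s-\frac12)^2$ give (b). If for $g(t-s)$ we use instead
$$
g(t-s)\le(t-s+\tfrac12)^2=(t-s-\tfrac12)^2+2(t-s),
$$
we get (c).

The left side in Lemma 2 equals $\sum_q w_qD(qx,qh)$. Apply (c) for $q=n$, (b) for the other $q\le Q$, and (a) for $q>Q$. The lemma follows, since
$$
\sum_{q\le Q}q^2w_q=\sigma(Q)
\qquad\mbox{and}\qquad
\sum_{q>Q}w_q\le\frac1\delta\sum_{q>Q}\frac1{q^2}\le\frac{1}{\delta Q}.
$$
The proof of Theorem 1 is now complete. \hfill$\square$

\bigskip
{\bf 5.} To obtain many numbers $\beta$ we add a sliding parabola to $F$, as in the contact set proof of the Alexandrov--Bakelman--Pucci estimate. This gives Theorem 1 of \cite{BM}.

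\medskip
{\bf Theorem 2.} {\it If $\alpha$ satisfies (\ref{bad}), then the set of $\beta$ satisfying (\ref{main}) has Hausdorff dimension $1$.}

\medskip
Proof. For each $a\in[0,1]$ let $\beta_a$ minimize $F_a(x)=F(x)+(x-a)^2$ on $\mathbb{R}$. Lemma 2 holds for $F_a$ with $\sigma(Q)+1$ in place of $\sigma(Q)$. With this replacement, the computation of Section 3 shows that $\beta_a$ satisfies (\ref{main}).

Let $0<h\le r\le\frac12$ and $Q=\lceil r^{-2}\rceil$. Using (b) for all $q\le Q$, (a) for $q>Q$, and then Lemma 1, we obtain
$$
\bigl(F_a(\beta_a+h)-F_a(\beta_a)\bigr)+\bigl(F_a(\beta_a-h)-F_a(\beta_a)\bigr)\le Cr^2\log^2(1/r),
$$
where $C$ depends only on $\delta$. Both brackets are nonnegative. So the oscillation of $F_a$ on an interval of length $r$ containing $\beta_a$ is at most $Cr^2\log^2(1/r)$. Suppose that this interval also contains $\beta_b$. Then the same bound holds for $F_b$, and since $F_a-F_b$ is affine with slope $2(b-a)$, we get
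$$
|a-b|\le Cr\log^2(1/r).
$$
Thus, if intervals of lengths $r_i\in(0,\frac12]$ cover all the points $\beta_a$, then $[0,1]$ is covered by sets of diameters at most $Cr_i\log^2(1/r_i)$. Hence $\sum_i r_i\log^2(1/r_i)\ge1/C$. For each $0<d<1$ it follows that $\sum_i r_i^d$ has a positive lower bound independent of the cover, so the dimension is at least $d$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABD} N. Alon, M. Buci\'c, J. Davies, {\it Hadwiger--Nelson problem for typical norms}, arXiv:2609.36220 (2026).

\bibitem{B} D. Badziahin, {\it On multiplicatively badly approximable numbers}, Mathematika 59 (2013), 31--55.

\bibitem{Ba} T. Bang, {\it A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951), 990--993.

\bibitem{BM} Y. Bugeaud, N. Moshchevitin, {\it Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 215--226; arXiv:0905.0830.

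\bibitem{FK} R. Fregoli, D. Kleinbock, {\it On multiplicatively badly approximable vectors}, arXiv:2211.04523 (2022).

\bibitem{G} P. Gallagher, {\it Metric simultaneous Diophantine approximation}, J. London Math. Soc. 37 (1962), 387--390.

\bibitem{KN} L. Kuipers, H. Niederreiter, {\it Uniform distribution of sequences}, Wiley, New York, 1974.

\bibitem{M} N. G. Moshchevitin, {\it Badly approximable numbers related to the Littlewood conjecture}, arXiv:0810.0777 (2008).

\bibitem{PS} Y. Peres, W. Schlag, {\it Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. London Math. Soc. 42 (2010), 295--300.

\bibitem{RS} M. Rosenfeld, A. Shen, {\it Local obstructions in sequences revisited}, arXiv:2503.20529 (2025).

\end{thebibliography}

\end{document}
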